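\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{corollary}{\begin{trivlist}\item[]{\bf\noindent Corollary }\it}
{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf\noindent Remark }}
{\end{trivlist}}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\St}{\mathit{St}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Mod $p$ indecomposable invariants of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

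\begin{abstract}
For a reductive group $G\leq GL(V)$ in characteristic $p>0$, it is asked
whether the invariants of $m$ vectors and $m$ covectors are generated in degrees
bounded independently of $m$, as they are in characteristic zero. For $p=2$ the
question is answered completely: there is a bound if and only if $G$ has an odd
number of components and its semisimple part is a product of special linear and
symplectic groups acting on a sum of natural, dual and trivial modules. For every
$p$, only finitely many irreducible simple groups other than $SL(V)$, $Sp(V)$ and
$SO(V)$ admit a bound. A bound is shown to exist for connected $G$ whenever the
Dynkin height of $V$ is less than $p$. For tilting modules of classical groups
with Coxeter number at most $p$, none exists once the height reaches $2p-2$. Both
constants are best possible. The negative results rest on a construction of
indecomposable multilinear invariants of arbitrarily large degree, available for
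any reductive group whose multilinear invariants fail to cut out the null cone.
\end{abstract}

\section{Introduction and notation}
\subsection{Reductive groups}\label{groups}

The base field $k$ is algebraically closed of characteristic $p>0$, and $G$ is a
reductive algebraic group over $k$, possibly disconnected, with identity component
$G^0$. Modules are rational and, coordinate rings aside, finite dimensional. Fix a
maximal torus $T$ and a system of positive roots. Let $e_\alpha\in\Lie G$ be a root
vector for the root $\alpha$, and let $2\rho^\vee$ be the sum of the positive
coroots. The (Dynkin) \emph{height} of a module $V$ is
\[\hgt(V)\overset{\rm def}=\max\{\la\mu,2\rho^\vee\ra:\mu\mbox{ is a weight of }V\},\]
see \cite{Se}. It is the same for $V$, $V^*$ and $V\oplus V^*$, and it is usually
far smaller than $\dim V$. Forms of degree $d$ under $SL(n)$ have height $d(n-1)$,
and $k^{n_1}\otimes\dots\otimes k^{n_s}$ under $\prod SL(n_i)$ has height
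$\sum(n_i-1)$.

We write $V^{(r)}$ for the $r$th Frobenius twist of $V$, and
$\Gamma^dV\subseteq V^{\otimes d}$ for the space of symmetric tensors. Given a
cocharacter $\tau$, the sums of its weight spaces of non-negative and of positive
weight are $V_{\geq0}$ and $V_{>0}$, and $P(\tau)\leq G^0$ is the parabolic
subgroup defined by $\tau$.

For connected $G$, the Weyl module, the dual Weyl module and the simple module of
highest weight $\lambda$ are $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$.
A module is \emph{good} if it has a filtration by dual Weyl modules, and
\emph{tilting} if its dual is good as well. The following facts are in
\cite[II.4, II.E]{J} and \cite{D93}. A module $M$ is good if and only if
$\Ext_G^i(\Delta(\lambda),M)=0$ for all $\lambda$ and all $i>0$. Goodness can be
tested on the derived group and is preserved by tensor products. Every dual Weyl
module has a finite left resolution by tilting modules. The tilting modules of
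$GL(U)$ are the direct summands of direct sums of modules
\begin{equation}\label{tilt}
\Lambda^{a_1}U\otimes\dots\otimes\Lambda^{a_t}U\otimes(\det U)^{-s},\qquad s\geq0.
\end{equation}

\subsection{Invariants}

Let $R_m=k[V^m]$ be the polynomial algebra in the coordinates of the vector
variables $v^{(1)},\dots,v^{(m)}$. A homogeneous element of $R_m^G$ is
\emph{indecomposable} if it is not a polynomial in invariants of smaller degree.
A \emph{$d$--linear invariant} is an element of $((V^*)^{\otimes d})^G\subseteq
R_d^G$ with $d\geq1$. We call $V$ \emph{bounded} if there is a number $D$ such
that $R_m^G$ is generated in degree at most $D$ for every $m$. The invariants of
vectors and covectors are the vector invariants of $V\oplus V^*$.

In characteristic zero every module is bounded, by Weyl's polarization theorem
\cite{W}. This is why a first fundamental theorem there consists of finitely many
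types of invariants. In characteristic $p$, De Concini and Procesi \cite{CP} showed
that the natural modules of the classical groups remain bounded, leaving aside the
orthogonal groups for $p=2$. A finite group $G\leq GL(V)$ has bounded vector
invariants exactly when $p\nmid|G|$, by theorems of Richman \cite{Ri}, Fleischmann
\cite{Fl} and Fogarty \cite{Fo}. Domokos, Kuzmin and Zubkov \cite{DKZ} found that
$n\times n$ matrices under conjugation are not bounded for $p\leq n$. Domokos and
Frenkel \cite{DF} then proved that in characteristic 2 the natural modules of
$O(n)$, $n\geq2$, and of $SO(n)$, $n\geq3$, are not bounded either.

For general reductive groups, Grosshans \cite{Gr} proved Weyl's theorem up to
taking $p$--power roots. Derksen and Makam \cite{DM} proved the theorem itself for
connected groups and modules over $\mathbb Z$ with good dual, once $p$ exceeds a
threshold of order $(\delta\dim V)^2$. Here $\delta$ is the degree needed to cut
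out the null cone of $\dim V$ vectors. Ganapathy \cite{Ga} treated multilinear
invariants for $p\gg0$.

Our aim is to decide which modules are bounded for a given $p$. In
Section~\ref{high} we find one obstruction that accounts for all the unbounded
examples above and applies to every reductive group (Theorem~\ref{obstruction}).
In Section~\ref{low} we show that $p>\hgt(V)$ suffices for boundedness when $G$ is
connected (Theorem~\ref{lowheight}). This conclusion is weaker than the full
polarization theorem of \cite{DM}, but the threshold is optimal.
Section~\ref{mixed} deals with vectors and covectors. It contains the
classification of all reductive groups with bounded invariants in characteristic~2
(Theorem~\ref{two}), the failure of boundedness from height $2p-2$ on
(Theorem~\ref{highheight}), and the finiteness theorem for simple groups in every
characteristic (Theorem~\ref{finite}).

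\section{Constructing indecomposable invariants}\label{high}

A subspace $W\subseteq V$ is \emph{null} if, for each $m$, all homogeneous elements
of positive degree in $R_m^G$ vanish on $W^m$. We call $V$ \emph{obstructed} if it
has a subspace that is not null, but on which every multilinear invariant vanishes.
We shall see that an obstructed module is never bounded.

The invariants we need are long products in a finite dimensional algebra. A
\emph{$G$--algebra} will mean a non-zero finite dimensional associative algebra
with $1$ on which $G$ acts rationally by automorphisms. As in Haboush's proof of
geometric reductivity \cite{Ha}, such algebras come from Steinberg modules.

Suppose for a moment that $G$ is connected. Its Steinberg modules
$\St_r=\nabla((p^r-1)\rho)=\Delta((p^r-1)\rho)$ are self-dual modules for a central
cover of $G$, and $\End(\St_r)$ is a $G$--algebra. For a given module $M$ and large
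$r$, the weight $(p^r-1)\rho\pm\mu$ is dominant for all weights $\mu$ of $M$. The
tensor identity and Kempf's vanishing theorem then show that
\begin{equation}\label{steinberg}
M\otimes\St_r\mbox{ is tilting.}
\end{equation}

\begin{proposition}\label{phi}
Let $M'\subseteq M$ be $G$--modules and let $F$ be an invariant linear form on
$M'$. There are a $G$--algebra $B$ and a $G$--module homomorphism $\varphi:M\to B$
with $\varphi(y)=F(y)\cdot1$ for all $y\in M'$.
\end{proposition}

\begin{proof}
Over a central cover of $G^0$ and for large $r$, (\ref{steinberg}) gives
\[\Ext^1(M/M',\End(\St_r))=\Ext^1(\St_r,(M/M')^*\otimes\St_r)=0.\]
So $y\mapsto F(y)\cdot1$ extends to a $G^0$--homomorphism
$\varphi^0:M\to\End(\St_r)$. Let $B$ consist of the functions $b:G\to\End(\St_r)$
with $b(hg)=h\cdot b(g)$ for $h\in G^0$. They are multiplied pointwise, and $G$
acts by right translation. Put $\varphi(y)(g)=\varphi^0(gy)$.
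\end{proof}

\begin{proposition}\label{psi}
Let $G\leq GL(V)$, and suppose that every non-trivial central cocharacter of $G$
has a negative weight on $V$. For any $G$--algebra $B$ there are $N\geq0$ and a
$G$--module homomorphism $\psi:B\to(V^*)^{\otimes N}$ with $\psi(1)\neq0$.
\end{proposition}

\begin{proof}
Put $U=V^*$. We first embed the $G$--module $(\det U)^{-1}$ into a tensor power of
$U$. Let $U=\bigoplus U_\chi$ be the weight decomposition for the largest central
torus $Z$ of $G$. By the hypothesis and linear programming duality, the weights
$\chi$ satisfy a linear relation with all coefficients positive. So there are
integers $n_\chi\geq1$ for which the character
$\eta=\bigotimes(\det U_\chi)^{n_\chi}$ of $G$ is trivial on $Z$. For $z$ in the
connected centre of $G^0$, the product of the $G/G^0$--conjugates of $z$ lies in
$Z$, whence $\eta(z)^{|G/G^0|}=1$. Thus $\eta$ has finite order, and after scaling
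the $n_\chi$ it is trivial. Then
$(\det U)^{-1}\cong\bigotimes(\det U_\chi)^{n_\chi-1}$ embeds as required. It
follows that each module (\ref{tilt}) embeds, as a $G$--module, into a tensor power
of $U$.

The variety $GL(V)/G$ is affine, so $k[GL(V)]$ is an injective $G$--module
\cite{CPS}. Hence there is a $G$--homomorphism $B\to k[GL(V)]$ with $1\mapsto1$.
Its image lies in a finite dimensional $GL(V)$--submodule $M$. By
(\ref{steinberg}) for $GL(V)$, the module $M$ embeds into a tilting module
$M\otimes\End(\St_r)$. So it embeds over $G$ into a direct sum of tensor powers of
$U$. Project to a summand in which $1$ has non-zero image.
\end{proof}

\begin{theorem}\label{obstruction}
Let $V$ be an obstructed module of a reductive group $G$. There is a constant
$c>0$ such that, for every large $m$, there is an indecomposable $d$--linear
invariant with $cm\leq d\leq m$. In particular, $R_m^G$ is not generated in degree
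less than $cm$, and $V$ is not bounded.
\end{theorem}

\begin{proof}
Replace $G$ by its image in $GL(V)$. Suppose that a non-trivial central cocharacter
has no negative weight on $V$. Then all invariants factor through the equivariant
projection onto its fixed space, and we finish by induction on $\dim V$. So we may
assume that Proposition~\ref{psi} applies.

Let $W$ be a non-null subspace on which all multilinear invariants vanish. Choose
$w_1,\dots,w_s\in W$ and an invariant $F$ of multi-degree $(a_1,\dots,a_s)$, with
$D=\sum a_i>0$, such that $F(w_1,\dots,w_s)=1$. Then $F$ is an invariant linear
form on
\[M'=\Gamma^{a_1}V\otimes\dots\otimes\Gamma^{a_s}V\subseteq V^{\otimes D}\]
taking the value $1$ at $x=w_1^{\otimes a_1}\otimes\dots\otimes w_s^{\otimes a_s}$.
The two propositions give $\varphi:V^{\otimes D}\to B$ with $\varphi(x)=1$, and
$\psi:B\to(V^*)^{\otimes N}$ with $\psi(1)\neq0$.

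For $j\geq1$, cut the variables $v^{(N+1)},\dots,v^{(N+jD)}$ into $j$ consecutive
blocks of length $D$, and let $y_i$ be the tensor product of the $i$th block. Then
\[g_j=\psi\bigl(\varphi(y_1)\cdots\varphi(y_j)\bigr)\bigl(v^{(1)},\dots,v^{(N)}\bigr)\]
is an $(N+jD)$--linear invariant. Substitute vectors of $W$ in the blocks so that
every $y_i$ becomes $x$, and substitute for the first $N$ variables a point where
$\psi(1)$ does not vanish. The value of $g_j$ is non-zero.

Write $g_j$ as a linear combination of products of indecomposable multilinear
invariants in disjoint sets of variables. A factor that involves none of the first
$N$ variables vanishes under our substitution. Therefore some product has at most
$N$ factors, and one of these has degree at least $(N+jD)/N$. Choosing $j$ maximal
with $N+jD\leq m$ gives a degree between $(m-D)/N$ and $m$. This invariant stays
indecomposable in $R_m^G$, as one sees by setting the unused variables to zero.
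\end{proof}

The last step is modelled on the multiplicity count of \cite[Lemma 3]{DF}.

Obstructions are produced by the following observation. Let $X$ be the operator
$u-1$ with $u\in G$, or the action of an element of $\Lie G$. Invariance of a
multilinear $f$ gives
\begin{equation}\label{vanish}
f(Xv,w_2,\dots,w_d)=0\qquad(v\in V,\ w_2,\dots,w_d\in\ker X).
\end{equation}
So $V$ is obstructed unless $\ker X\cap\im X$ is null.

\begin{remark}
This recovers the unboundedness results of \cite{Ri}, \cite{DKZ} and \cite{DF}. In
a finite group take $u$ of order $p$; no non-zero subspace is null. For $n\times n$
matrices with $p\leq n$, take a unipotent $u$ with a Jordan block of size $p$; the
projection onto this block lies in $\ker X\cap\im X$ and is not nilpotent. For the
orthogonal groups in characteristic 2, take a reflection or, in $SO(2\nu)$, a
product of two distinct commuting reflections; then $X^2=0$ and $\im X$ contains a
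non-singular vector.
\end{remark}

\section{Bounding the degrees of generators}\label{low}

In this section $U=V^*$ and $n=\dim V$. The first proposition is implicit in
\cite[Sections 4, 5]{Gr}. The same filtration is used in \cite{DM}, where the
hypothesis is obtained from $p>\dim V$.

\begin{proposition}\label{cauchy}
If $p\nmid|G/G^0|$ and all $\Lambda^iU$ are good $G^0$--modules, then $V$ is
bounded.
\end{proposition}

\begin{proof}
Suppose first that $G$ is connected. For $a\in\mathbb N^n$ put $|a|=\sum ia_i$, and
let $C_a(U)$ be the dual Weyl module of $GL(U)$ whose diagram has $a_i$ columns of
length $i$. Then $C(U)=\bigoplus_aC_a(U)$ is a commutative algebra generated by the
$\Lambda^iU$. Define $C(E)$ in the same way for $E=k^m$. Each $C_a(U)$ has a finite
left resolution by tilting modules of $GL(U)$. These are good for $G$ by
(\ref{tilt}), so $C_a(U)$ is good for $G$.

In $R_m=S(U\otimes E)$, say that a product of minors has type $a$ if it has $a_i$
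factors of size $i$. Order the types of a given degree lexicographically, comparing
$a_n$ first; this order is compatible with addition. The spans of the products of
type at least $a$ filter $R_m$. By the straightening theorem
\cite[Theorem III.1.4]{ABW}, the associated graded algebra is
$\bigoplus_aC_a(U)\otimes C_a(E)$. All its pieces are good, so the associated
graded algebra of $R_m^G$ is
\[\bigoplus_aC_a(U)^G\otimes C_a(E).\]
The algebra $C(U)^G$ is finitely generated, say by elements with $|a|\leq D$, and
it does not depend on $m$. Since $C_a(E)C_b(E)=C_{a+b}(E)$, the displayed algebra
is generated in degree at most $D$. Hence so is $R_m^G$.

In general, apply Noether's bound for groups of order prime to $p$ \cite{Fl,Fo} to
the action of $G/G^0$ on $R_m^{G^0}$. It gives the bound $D\,|G/G^0|$.
\end{proof}

Until Theorem~\ref{lowheight}, let $G$ be connected. The \emph{good filtration
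dimension} $\gfd M$ is the least $g\geq0$ such that
$\Ext^i_G(\Delta(\lambda),M)=0$ for all $\lambda$ and all $i>g$. It is finite and
subadditive on tensor products \cite{FP}. For an exact sequence
$0\to M'\to M\to M''\to0$ we have
\begin{equation}\label{ses}
\begin{aligned}
\gfd M&\leq\max(\gfd M',\gfd M''),\\
\gfd M''&\leq\max(\gfd M,\gfd M'-1).
\end{aligned}
\end{equation}
The next lemma consists of two known consequences of linkage; compare \cite{Se}
and \cite[II.6.20]{J}.

\begin{lemma}\label{twist}
If $\hgt(M)<p$, then $M$ is good. For any $M$ and $r\geq1$, we have
$\gfd M^{(r)}\leq p^{r-1}\hgt(M)$.
\end{lemma}

\begin{proof}
We may assume that $M=L(\lambda)$. For the first claim it is enough to treat one
simple factor on which $\lambda\neq0$. Let $h$ be its Coxeter number and
$\alpha_0^\vee$ its highest coroot. There is a chain of $h-1$ positive coroots
rising from a simple coroot on which $\lambda$ is positive to $\alpha_0^\vee$. Thus
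$\la\lambda+\rho,\alpha_0^\vee\ra\leq\la\lambda,2\rho^\vee\ra+1\leq p$, and
$L(\lambda)=\nabla(\lambda)$ by \cite[II.5.6]{J}.

For the second claim put
$d(\lambda)=\sum_{\alpha>0}\lceil\la\lambda+\rho,\alpha^\vee\ra/p\rceil$. This
function is constant on alcoves, and it drops when an alcove is reflected to the
negative side of a reflecting hyperplane \cite[II.6.6]{J}. Its value at any weight
is its least value on the adjacent alcoves, so it also drops when a weight is
reflected to a smaller one. By strong linkage \cite[II.6.13]{J}, every composition
factor $L(\mu)$ of $\nabla(\lambda)/L(\lambda)$ therefore satisfies
$d(0)\leq d(\mu)<d(\lambda)$. Induction gives
$\gfd L(\lambda)\leq d(\lambda)-d(0)$. Finally,
$d(p^r\lambda)-d(0)=p^{r-1}\la\lambda,2\rho^\vee\ra$.
\end{proof}

The exterior powers of $U$ may have much greater height than $U$, so the first
claim of the lemma does not apply to them. We reach them through the second claim.
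The bar complex below is used in a similar way, for the general linear group, by
Totaro \cite{To}.

\begin{proposition}\label{exterior}
If $\hgt(U)<p$, then $\Lambda^qU$ is good for every $q$.
\end{proposition}

\begin{proof}
Let $q$ be minimal with $e=\gfd\Lambda^qU>0$. Then $q>1$ by Lemma~\ref{twist}. If
$p\nmid\binom qi$ for some $0<i<q$, then $\Lambda^qU$ is a direct summand of the
good module $\Lambda^iU\otimes\Lambda^{q-i}U$. Therefore $q=p^r$ with $r\geq1$.

The exterior algebra is Koszul, so its reduced bar complex gives exact sequences
\[0\to\Gamma^iU\to K^0\to K^1\to\dots\to K^{i-1}\to0.\]
Here $K^j$ is the direct sum of the tensor products of $i-j$ positive exterior
powers of $U$ of total degree $i$; thus $K^0=U^{\otimes i}$ and
$K^{i-1}=\Lambda^iU$. For $0<i<q$ all $K^j$ are good, whence
$\gfd\Gamma^iU\leq i-1$. For $i=q$ all but the last are good, and dimension
shifting gives
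\[g\overset{\rm def}=\gfd\Gamma^qU=e+q-1\geq q.\]
Any other tensor product of divided powers of total degree $q$ has good filtration
dimension at most $q-2$.

Multiplication in the divided power algebra gives an exact sequence
\[0\to Y\to\bigoplus_{0<i<q}\Gamma^iU\otimes\Gamma^{q-i}U\to\Gamma^qU\to U^{(r)}\to0.\]
Indeed, the image $I$ of the middle map is spanned by the divided power monomials
that involve at least two basis vectors. The kernel $Y$ is a polynomial
$GL(U)$--module of degree $q$. The Schur algebra has finite global dimension, and
its projective modules are summands of sums of tensor products of divided powers
\cite{To}. So $Y$ has a finite left resolution by modules with $\gfd\leq g$. Now
(\ref{ses}) gives $\gfd Y\leq g$, and then $\gfd I\leq g-1$. By
Lemma~\ref{twist},
\[\gfd U^{(r)}\leq p^{r-1}(p-1)\leq q-1\leq g-1.\]
Hence $\gfd\Gamma^qU\leq g-1$, a contradiction.
\end{proof}

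Propositions~\ref{cauchy} and \ref{exterior} together yield

\begin{theorem}\label{lowheight}
Let $G$ be reductive with $p\nmid|G/G^0|$. If $\hgt(V)<p$, then $V$ and
$V\oplus V^*$ are bounded.
\end{theorem}

\section{Vectors and covectors}\label{mixed}

For $V\oplus V^*$, the absence of an obstruction confines the kernels and images
of nilpotent operators from both sides.

\begin{lemma}\label{kempf}
Suppose that $V\oplus V^*$ is not obstructed. Let $X\in\End V$ be $u-1$ with
$u\in G$, or the action of an element of $\Lie G$. Assume that the line $kX$ is
normalized by a torus $S\leq T$ whose centralizer in $G^0$ is $T$. Then there is a
cocharacter $\tau$ of $T$ with
\begin{equation}\label{sandwich}
\begin{gathered}
\ker X\cap\im X\subseteq V_{>0}\subseteq\im X,\\
\ker X\subseteq V_{\geq0}\subseteq\ker X+\im X.
\end{gathered}
\end{equation}
Moreover, any element of $G$ commuting with $X$ normalizes $P(\tau)$, and it fixes
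$\tau$ if it also normalizes $T$.
\end{lemma}

\begin{proof}
The corresponding operator on $M=V\oplus V^*$ has kernel
$W=\ker X\oplus(\im X)^\perp$ and image $\im X\oplus(\ker X)^\perp$. Let $W_0$ be
their intersection. The four inclusions (\ref{sandwich}) say exactly that
$W\subseteq M_{\geq0}$ and $W_0\subseteq M_{>0}$. If $W_0=0$, take $\tau=0$.
Otherwise let $x\in M^a$ and $y\in M^b$ be bases of $W$ and $W_0$.

Let $A=k[M^{a+b}]^G$, and let $A'$ be the subalgebra generated by the multilinear
invariants evaluated at the $a+b$ vector variables, repetitions allowed. As $M$ is
not obstructed, these generators cut out the null cone. By Hilbert's criterion,
$A$ is integral over $A'$. Let $F\in A$ be homogeneous of positive degree in the
last $b$ variables. It satisfies a monic equation whose other coefficients lie in
$A'$ and are homogeneous of positive degree in those variables. These coefficients
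vanish at $(x,y)$ by (\ref{vanish}), so $F(x,y)=0$. Thus no invariant separates
$(x,y)$ from $(x,0)$. The closure of the $G$--orbit of $(x,y)$ therefore meets
$M^a\times\{0\}$, and so does that of its $G^0$--orbit.

Fix a $G$--invariant norm on cocharacters. Kempf's theorem
\cite[Theorems 1.4, 3.4]{Ke}, for the point $(x,y)$ and the subvariety
$M^a\times\{0\}$, says the following. There are cocharacters $\tau$ with
$W\subseteq M_{\geq0}$ and $W_0\subseteq M_{>0}$. Among them, the ratio of the
least weight occurring in $W_0$ to $\|\tau\|$ attains a maximum. The indivisible
maximizers all define the same parabolic subgroup $P$, and each maximal torus of
$P$ contains exactly one of them.

The set of maximizers depends only on $W$ and $W_0$. So any element of $G$ that
normalizes $kX$ permutes the maximizers and normalizes $P$. In particular
$S\leq P$, and a maximal torus of $P$ containing $S$ must be $T$. Let $\tau$ be the
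maximizer in $T$.
\end{proof}

\begin{proposition}\label{necessary}
Let $G\leq GL(V)$ be a closed reductive subgroup such that $V\oplus V^*$ is not
obstructed. Then $p\nmid|G/G^0|$, and $|\la\mu,\alpha^\vee\ra|\leq2p-3$ for all
weights $\mu$ of $V$ and all roots $\alpha$.
\end{proposition}

\begin{proof}
The elements that normalize $T$ and preserve the positive roots form a closed
subgroup meeting every component of $G$. If $p$ divides $|G/G^0|$, Jordan
decomposition gives a unipotent $u\neq1$ in this subgroup. Apply
Lemma~\ref{kempf} to $X=u-1$, with $S$ the image of $2\rho^\vee$. Then $u$ fixes
$\tau$, so $X$ acts nilpotently on each weight space of $\tau$. The inclusions
$\ker X\subseteq V_{\geq0}$ and $V_{>0}\subseteq\im X$ force $\tau=0$. Then
$\ker X\cap\im X=0$, which is impossible for a non-zero nilpotent operator.

Next take $X=e_\alpha$ and $S=T$. We have $X^p=0$, and $X\neq0$ because $G$ is a
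closed subgroup of $GL(V)$. Let $X^j$ be the last non-zero power of $X$, and let
$v$ be a weight vector with $X^jv\neq0$. By (\ref{sandwich}), $X^jv\in V_{>0}$ and
$v\notin V_{\geq0}$. So $t=\la\alpha,\tau\ra$ is positive.

Now let $v$ be a weight vector of any weight $\mu$. The last non-zero vector
$X^iv$ has $i\leq p-1$. It lies in $V_{\geq0}$, and in $V_{>0}$ if $i>0$. Hence
$\la\mu,\tau\ra>-(p-1)t$. The same argument in $V^*$ gives
$\la\mu,\tau\ra<(p-1)t$. Comparing $\mu$ with the weight
$\mu-\la\mu,\alpha^\vee\ra\alpha$, we get $|\la\mu,\alpha^\vee\ra|<2p-2$.
\end{proof}

In characteristic 2 this is nearly the whole answer.

\begin{theorem}\label{two}
Let $p=2$ and let $G\leq GL(V)$ be a closed reductive subgroup. The following are
equivalent.
\begin{itemize}
\item[(i)] The module $V\oplus V^*$ is bounded.
\item[(ii)] The module $V\oplus V^*$ is not obstructed.
\item[(iii)] The order of $G/G^0$ is odd, the derived group of $G^0$ is a direct
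product of groups $SL(W_i)$ and $Sp(W_i)$, and as a module over this product $V$
is a direct sum of trivial modules and copies of the $W_i$ and $W_i^*$.
\end{itemize}
If they fail, then for some $c>0$ and all large $m$, the invariants of $m$ vectors
and $m$ covectors need a generator of degree at least $cm$.
\end{theorem}

\begin{proof}
Theorem~\ref{obstruction} gives (i)$\Rightarrow$(ii) and the last sentence. The
exterior powers of the natural modules of $SL$ and $Sp$ are tilting in every
characteristic; for $Sp$ see \cite[Appendix A]{D94}. So Proposition~\ref{cauchy}
gives (iii)$\Rightarrow$(i).

Assume (ii). By Proposition~\ref{necessary}, $|G/G^0|$ is odd and all weights of
$V$ satisfy $|\la\mu,\alpha^\vee\ra|\leq1$. So the composition factors of $V$ over
$G^0$ are minuscule or one-dimensional. Each is both a Weyl module and a dual Weyl
module, hence $V$ is semisimple.

We claim that no weight $\mu$ of $V$ is non-zero on both $\alpha^\vee$ and
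$\beta^\vee$, where $\alpha$ and $\beta$ are orthogonal simple roots. Put
$X=e_\alpha+e_\beta$, so that $X^2=0$. Let $S$ be the identity component of the
kernel of $\alpha-\beta$. No root is proportional to $\alpha-\beta$, so
Lemma~\ref{kempf} applies. It shows that $\im X=V_{>0}$, which is stable under
$T$. If $\mu$ contradicts the claim, we may reflect it to have
$\la\mu,\alpha^\vee\ra=\la\mu,\beta^\vee\ra=-1$. For $v\neq0$ of weight $\mu$, the
vector $e_\alpha v$ is a weight component of $Xv$, so it lies in
$\im X\subseteq\ker X$. But $Xe_\alpha v=e_\beta e_\alpha v\neq0$. The claim
follows.

In particular, at most one simple factor acts on any simple summand of $V$. The
claim also excludes the following minuscule modules.
\begin{itemize}
\item In type $A_l$, the module $\Lambda^s$ with $2\leq s\leq l-1$ has a weight
containing $\varepsilon_1$ and $\varepsilon_3$ but neither $\varepsilon_2$ nor
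$\varepsilon_4$. Use $\alpha_1$ and $\alpha_3$.
\item In type $B_l$ with $l\geq3$, use $\alpha_1$ and $\alpha_l$ on the spin
module.
\item In type $D_4$, use $\alpha_3$ and $\alpha_4$ on the weight $\varepsilon_4$,
and then triality. Types $D_l$, $E_6$ and $E_7$ follow by restriction to $D_4$.
\end{itemize}
There remain the natural modules in types $A$ and $C$ and their duals. So the
simply connected cover of the derived group is a product of special linear and
symplectic groups, and it embeds into $GL(V)$ as described in (iii).
\end{proof}

\medskip

We return to arbitrary $p$. Call a Levi subgroup $L\geq T$ of $G^0$
\emph{admissible} if each of its simple factors has type $A$, $B$, $C$ or $D$ and
Coxeter number at most $p$. Let $X_L$ be the sum of the $e_\alpha$ over the simple
roots of $L$. Roots of $L$ have height less than $p$, so $X_L^p=0$. We write
$\mu\to\mu'$ \emph{in} an $L$--module $E$ if $X_L^{p-1}$ has a non-zero component
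from the weight space $E_\mu$ to $E_{\mu'}$.

\begin{lemma}\label{arrow}
Suppose that $V\oplus V^*$ is not obstructed and that $L$ is admissible. There is a
cocharacter $\tau$ of $T$, dominant for $L$, such that
$\la\mu,\tau\ra<0<\la\mu',\tau\ra$ whenever $\mu\to\mu'$ in an $L$--subquotient
of $V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{kempf} to $X=X_L$, with $S$ generated by the connected centre of
$L$ and the image of $2\rho_L^\vee$. By (\ref{sandwich}),
$X^{p-1}V\subseteq V_{>0}$ and $X^{p-1}V_{\geq0}=0$, which gives the inequalities.
As $L$ is admissible, $\exp X$ is defined and is a regular unipotent element of
the positive Borel subgroup of $L$ (see \cite{Se}). It commutes with $X$, so it
lies in $P(\tau)\cap L$. A regular unipotent element lies in only one Borel
subgroup, so $\tau$ is dominant for $L$.
\end{proof}

\begin{lemma}\label{chain}
Let $L$ be admissible, and let $\lambda$ be a dominant weight of $L$ with
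$H=\la\lambda,2\rho_L^\vee\ra\geq p-1$. There are weights $\mu_0,\dots,\mu_H$, each
$\mu_{i+1}-\mu_i$ being a simple root of $L$, such that $\mu_0\to\mu_{p-1}$ in
$\Delta_L(\lambda)$ and $\mu_{H-p+1}\to\mu_H$ in $\nabla_L(\lambda)$.
\end{lemma}

\begin{proof}
Write $X=X_L$, and replace $L$ by a central cover that is the product of a torus
and a simply connected group. For any dominant $\lambda$, consider a module $E$ in
which $\lambda$ has multiplicity one and all other weights are smaller, with a
fixed basis of weight vectors. A \emph{ladder} in $E$ is a sequence of basis
vectors $b_0,\dots,b_H$ such that
\begin{itemize}
\item their weights rise by simple roots from the lowest weight to $\lambda$, and
\item for $j\leq\min(H,p-1)$, the matrix entries of $X^j$ from $b_0$ to $b_j$ and
from $b_{H-j}$ to $b_H$ are non-zero.
\end{itemize}
There are homomorphisms $\Delta_L(\lambda)\to E\to\nabla_L(\lambda)$ that are
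bijective on the highest and lowest weight spaces. So the weights of a ladder will
do, and we need only find one $E$ with a ladder for each $\lambda$.

Ladders in $E$ and $E'$ give the ladder
\[b_0\otimes b_0',\ \dots,\ b_H\otimes b_0',\ b_H\otimes b_1',\ \dots,\ b_H\otimes b'_{H'}\]
in $E\otimes E'$. Indeed, each relevant entry is the product of an entry for $E$,
an entry for $E'$ and a binomial coefficient $\binom ji$ with $j<p$. We may
therefore assume that $\lambda$ is a fundamental weight of one simple factor. Take
for $E$ an exterior power of the natural module, or a spin module.

In types $A$, $B$ and $C$, the operator $X$ is a single Jordan block in a weight
basis of the natural module $k^n$. The basis of $\Lambda^sk^n$ is indexed by the
Young diagrams in an $s\times(n-s)$ rectangle, and $X$ adds a box in all possible
ways. The entry of $X^j$ from the empty diagram to a diagram with $j$ boxes counts
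its standard tableaux. By the hook formula this number divides $j!$, so it is
non-zero for $j<p$. Taking complements gives the same for entries into the full
rectangle. Thus any maximal chain of diagrams is a ladder.

In type $D_l$ we have $p>2$. The natural module has a weight basis
$f_1,\dots,f_{2l-1},f_l'$ with $Xf_{l-1}=f_l+f_l'$, $Xf_l'=f_{l+1}$, and
$Xf_i=f_{i+1}$ otherwise, where $f_{2l}=0$. Both the $X$--stable subspace generated
by $f_1$ and the quotient by $f_l-f_l'$ are Jordan blocks of size $2l-1$. So, for
wedge products avoiding $f_l'$, the relevant entries are those of the previous
paragraph up to powers of $2$.

The weights of a spin module are indexed by shifted diagrams, and again $X$ adds a
box. Two ways of building a diagram differ by interchanges of commuting
$e_\alpha$'s. So, up to a non-zero scalar, each relevant entry counts standard
shifted tableaux with $j$ boxes. This number divides $j!$ by the shifted hook
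formula.
\end{proof}

Suppose that $H\geq2p-2$ in Lemma~\ref{chain}. Then
$\la\mu_{p-1},\tau\ra\leq\la\mu_{H-p+1},\tau\ra$ for every $\tau$ dominant for $L$.
If both modules occur in $V$, this is incompatible with the conclusion of
Lemma~\ref{arrow}. We have proved

\begin{theorem}\label{highheight}
Let $L$ be admissible, and suppose that $\Delta_L(\lambda)$ and
$\nabla_L(\lambda)$ are $L$--subquotients of $V$ for some $\lambda$ with
$\la\lambda,2\rho_L^\vee\ra\geq2p-2$. Then $V\oplus V^*$ is obstructed.
\end{theorem}

A tilting module has both $\Delta(\lambda)$ and $\nabla(\lambda)$ as subquotients
when $\lambda$ is a weight of maximal height. With Theorem~\ref{lowheight}, this
gives the

\begin{corollary}
Let $G$ be connected, with classical simple factors of Coxeter number at most $p$,
and let $V$ be tilting. Then $V\oplus V^*$ is bounded if $\hgt(V)\leq p-1$, and it
is not bounded if $\hgt(V)\geq2p-2$.
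\end{corollary}

For example, let $V=k^{n_1}\otimes\dots\otimes k^{n_s}$ under $\prod SL(n_i)$ or
$\prod GL(n_i)$. The two theorems show that $V\oplus V^*$ is bounded if
$\sum(n_i-1)<p$, and is not bounded if $\sum(\min(n_i,p)-1)\geq2p-2$.

\begin{remark}
The constants in Theorems~\ref{lowheight} and \ref{highheight} cannot be improved
for any $p$. The self-dual $SL(2)$--module $k^2\oplus(k^2)^{(1)}$ has height $p$.
For $X=e_\alpha$, the inclusion $(k^2)^{(1)}\subseteq V_{\geq0}$ would force
$\tau=0$, although $\ker X\cap\im X\neq0$. So this module is not bounded.

On the other hand, the tilting module $V=\Hom(k^{p-1},k^p)$ of
$GL(p-1)\times GL(p)$ has height $2p-3$. By \cite{Dq}, the vector invariants of
$V\oplus V^*$ are generated by the conjugation invariants of the
$(p-1)\times(p-1)$ matrices obtained by composing a vector with a covector. These
are generated by traces of bounded length, by Newton's formulas and the
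Nagata--Higman theorem \cite{Hi}. So $V\oplus V^*$ is bounded.
\end{remark}

Finally, we show that in any fixed characteristic the classical groups are almost
the only simple groups whose first fundamental theorem has finitely many types of
generators.

\begin{theorem}\label{finite}
Fix $p$. Apart from $SL(V)$, $Sp(V)$ and, for odd $p$, $SO(V)$, there are up to
isomorphism only finitely many pairs of a space $V$ and a closed simple connected
irreducible subgroup $G\leq GL(V)$ such that $V\oplus V^*$ is bounded. All of them
have rank less than $4p^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{two} we may assume that $p$ is odd. Let $V\oplus V^*$ be bounded,
hence not obstructed. For each root system, Proposition~\ref{necessary} leaves
finitely many highest weights $\lambda$. So suppose that the rank is at least
$4p^2$. Then $G$ is classical, and we must show that $V$ is the natural module or
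its dual.

The coordinates of $\lambda$ in the usual basis $\varepsilon_i$ differ by integers
of absolute value at most $2p-3$. Hence some value $c$ occurs at least $2p+2$
times. If the type is not $A$ and $c\neq0$, change the signs of two coordinates
equal to $c$; otherwise change nothing. Call the resulting extremal weight $\nu$,
and call the integers $\nu_i-c$ its \emph{deviations}. At least $2p$ deviations
are zero, and all have absolute value at most $2p-3$. If all were divisible by
$p$, then so would be every $\la\nu,\alpha^\vee\ra$. Then $V$ would be a Frobenius
twist and the $e_\alpha$ would act as zero. So some deviation is prime to $p$.

Disjoint sets of coordinates define a Levi subgroup with factors of type $A$.
Since $\nu$ is a vertex of the weight polytope of $V$, it is an extremal weight of
a composition factor for this subgroup. Let $W$ be the natural module of $SL(p)$.
The following modules and their duals cannot be composition factors of $V$.
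\begin{itemize}
\item[(a)] $S^aW$ with $2\leq a<p$; and, for $SL(p)\times SL(p)$, the outer tensor
product of $W$ with $W$ or with $W^*$.
\item[(b)] $S^aW\otimes F^{(1)}$ with $1\leq a<p$, where $F$ is $W$ or $W^*$.
\end{itemize}
The modules in (a) are simple Weyl modules of height at least $2p-2$, so
Theorem~\ref{highheight} excludes them. For (b), let $\theta$ be the highest root
of $SL(p)$, and let $\mu$ and $\eta$ be the lowest weights of $S^aW$ and $F$. Then
$\mu\to\mu+\theta$ in $S^aW$, the relevant entry being $a$, and $X_L$ acts as zero
on $F^{(1)}$. Applying Lemma~\ref{arrow} with the weights $p\eta+p\theta$ and
$p\eta$ of $F^{(1)}$ gives
\[\la\mu+p\eta+p\theta,\tau\ra<0<\la\mu+\theta+p\eta,\tau\ra.\]
This contradicts $\la\theta,\tau\ra\geq0$.

Consider one deviation $a$ together with $p-1$ zeros. By (a) we cannot have
$2\leq|a|<p$. By (b) and Steinberg's tensor product theorem we cannot have
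$|a|>p$. So all deviations are $0$, $\pm1$ or $\pm p$, and after dualizing $V$ we
may assume that one of them is $1$. Let $b$ be the deviation at another
coordinate.

The case $b=\pm1$ is excluded by the second part of (a). The case $b=-p$ is
excluded by (b), since the deviations $(1,0,\dots,0,-p)$ give
$W\otimes(W^*)^{(1)}$. If $b=p$, take $p+1$ coordinates with deviations
$(p,1,0,\dots,0)$. The simple polynomial $GL(p+1)$--module with this highest weight
also has the weight $(p-1,2,0,\dots,0)$. Its weight spaces with first coordinate
$p-1$ form a polynomial $GL(p)$--module of degree 2, which thus has $S^2W$ as a
composition factor. This is excluded by (a).

So there is exactly one non-zero deviation, and it equals $1$. Outside type $A$
this forces $c=0$. Hence $\nu$ is a weight of the natural module, as required.
\end{proof}

\begin{remark}
We have not proved that every unobstructed module is bounded. Theorem~\ref{two}
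establishes this for vectors and covectors in characteristic 2. For odd $p$, the
first case left open is that of tilting modules with $p\leq\hgt(V)\leq2p-3$.
\end{remark}

\end{document}
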